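\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Lagrangian isotopies with prescribed flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
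Entov, Ganor and Membrez asked which paths in $H^1(L;\R)$ occur as the flux of a Lagrangian isotopy of $L$. Straight paths are known to be strongly constrained by holomorphic disks.

We prove an h-principle for curved paths. For a regular fiber of any closed toric manifold of dimension at least six, a $C^\infty$-open and dense set of paths is realized. If the symplectic class is sufficiently irrational, every path without straight pieces is realized.

For split tori in $\C^n$, $n\geq 3$, we give a necessary and sufficient condition that decides the question for every real-analytic path.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a closed Lagrangian submanifold of a symplectic manifold $(M^{2n},\omega)$. By a {\it path} we mean a smooth map $p:[0,1]\to H^1(L;\R)$ with $p(0)=0$. A Lagrangian isotopy $\{L_t\}$ of $L$ determines a path: the value of $p(t)$ on a loop is the symplectic area swept by that loop up to time $t$. Paths that arise in this way are called {\it flux paths}. The following is Question~1.1 of M.~Entov, Y.~Ganor and C.~Membrez \cite{EGM}.

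\begin{question}\label{q-main}
Which paths are flux paths?
\end{question}

Two weaker forms of the question have been studied in all dimensions. The first concerns straight paths, where the answers are rigid. Bounds on the length of straight flux paths were obtained in \cite{EGM}, where they are related to Poisson bracket invariants. E.~Shelukhin, D.~Tonkonog and R.~Vianna \cite{STV} then found an invariant, roughly the least area of an essential holomorphic disk, that is concave along isotopies with straight flux. They deduced, for instance, that a straight flux path of the monotone fiber of a toric Fano manifold cannot leave the moment polytope.

The second form concerns only the endpoint $p(1)$, which is much less constrained. For split tori in $\C^n$ the possible endpoints are determined by the work of Yu.~Chekanov \cite{Ch} and C.~Viterbo \cite{Vit}; see also \cite{STV}. J.~Brendel, J.-P.~Chass\'e and R.~Leclercq \cite{BCL} recently showed that every class of irrational direction is an endpoint for the Clifford torus in $\C P^n$. These constructions do not prescribe the route to the endpoint. A related path lifting problem in four-dimensional toric domains was studied by R.~Hind and J.~Zhang \cite{HZ}.

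Here we treat Question~\ref{q-main} itself. It turns out that the rigidity of straight paths disappears after an arbitrarily small perturbation.

\begin{thm}\label{thm-dense}
Let $L$ be one of the following:
\begin{itemize}
\item a regular fiber of a closed toric manifold of dimension at least six;
\item a sufficiently small split torus in a Darboux chart of a closed simply connected symplectic manifold of dimension at least six;
\item a split torus in $\C^n$, $n\geq 4$.
\end{itemize}
Then the flux paths form an open and dense subset of the space of all paths with the $C^\infty$-topology.
\end{thm}

In many toric manifolds straight pieces are the only possible obstacle.

\begin{thm}\label{thm-irrational}
Let $L$ be a regular fiber of a closed toric manifold $M$ of dimension at least six. Assume that the areas of the classes $S\in H_2(M)$ with $c_1(S)=0$ are dense in $\R$. Then every path that is not contained in a line on any time interval is a flux path.
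\end{thm}

The hypothesis holds for a generic symplectic class if $b_2(M)\geq 3$. An example is a product of three spheres of areas $a,b,c$ with $(a-b)/(a-c)$ irrational.

Theorem~\ref{thm-dense} fails in $\C^3$. For split tori in $\C^n$, $n\geq3$, we determine exactly which real-analytic paths are flux paths (Theorem~\ref{thm-criterion}).

The mechanism is as follows. The concavity argument of \cite{STV} rests on the fact that the least area of an essential disk is locally a minimum of finitely many area functions. When two of them cross, the role of the smallest disk may pass to the class whose area is becoming smaller. Along a straight path this is always a loss. Along a curved path there are classes whose area decreases to a small positive value and then grows rapidly. Passing through such a class, one can replace the smallest disk by any other. We find these classes using equidistribution along the primes. We realize the exchanges by thin tori around isotropic tori. The main geometric point is that the allowed thickness does not depend on the classes involved.

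Section~\ref{sec-results} contains the precise statements. The thin tori are constructed in Section~\ref{sec-thin}, and the remaining sections contain the proofs of the main results.

\section{The main results}\label{sec-results}

\subsection{The setup}

For $\bx\in\R^n_{>0}$ let $T(\bx)=\{\pi|z_i|^2=x_i\}\subset\C^n$ be the split torus. We consider three cases.
\begin{enumerate}
\item[(I)] $M=\C^n$ and $L=T(\bx)$.
\item[(II)] $M$ is a closed toric manifold with moment polytope $\Delta$, and $L$ is the fiber over $\bx\in\Int\Delta$.
\item[(III)] $M$ is closed and simply connected, and $L=\varphi(T(\bx))$. Here $\varphi$ is a Darboux chart defined near $0\in\C^n$, and $\bx$ is sufficiently small, depending on $M$ and $\varphi$.
\end{enumerate}
Homology is taken with integer coefficients and modulo torsion. Put $H=H_2(M,L)$. Since $L$ is contractible in $M$, we have an exact sequence
\[
0\to H_2(M)\to H\xrightarrow{\ \partial\ } H_1(L)\to 0 .
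\]
Using $\partial$, we view elements of $H^1(L;\R)$ as functionals on $H$. Let $\mu:H\to2\Z$ be the Maslov class and let $\Gamma=\ker\mu$. For $q\in H^1(L;\R)$ set
\[
\omega_q(\beta)=\omega(\beta)+q(\partial\beta),\qquad \beta\in H .
\]
Given a path $p$, we abbreviate $\omega_{p(t)}$ to $\omega_t$. This is the area class at time $t$ of any isotopy with flux path $p$.

In cases (I) and (II) the moment image is cut out by inequalities $\ell_i\geq0$, one for each facet, where $\ell_i$ is affine with primitive integral linear part. The group $H$ is freely generated by the {\it basic classes} $D_i$ dual to the toric divisors. They satisfy $\mu(D_i)=2$ and $\omega_q(D_i)=\ell_i(\bx+q)$.

\subsection{Curved paths}

\begin{defn}
A path is {\it flat} on a time interval $I$ if the functionals $\omega_t|_\Gamma$, $t\in I$, span a space of dimension at most two. It is {\it nowhere flat} if it is not flat on any interval of positive length.
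\end{defn}

If $M$ is closed and $c_1\neq0$, then $\partial\Gamma$ has rank $n$, so the affine map $q\mapsto\omega_q|_\Gamma$ is injective. This map vanishes at a point $q_0$ exactly when $[\omega]$ is proportional to $c_1$. Hence flatness has the following meaning.
\begin{itemize}
\item In a non-monotone closed toric manifold: $p(I)$ lies in a line.
\item In a monotone closed toric manifold: $p(I)$ lies in a two-dimensional plane through the point $q_0$ that corresponds to the monotone fiber.
\item In $\C^n$: $\bx+p(I)$ lies in a linear subspace of dimension at most three that contains $(1,\dots,1)$.
\end{itemize}

\begin{thm}\label{thm-h}
Let $n\geq3$. In each of the cases (I), (II), (III) there is a closed set $Z\subset H^1(L;\R)$, contained in a countable union of lines, such that every nowhere flat path that avoids $Z$ for $t>0$ is a flux path. Moreover:
\begin{enumerate}
\item[(A)] In case (I), $Z=\{q\mid \bx+q=(c,\dots,c),\ c\leq0\}$, and no flux path meets $Z$.
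\item[(B)] If $M$ is closed and $[\omega]$ is proportional to $c_1$, then $Z$ lies in the union of the lines through $q_0$ with rational direction.
\item[(C)] If $M$ is closed, $c_1\neq0$ and $[\omega]$ is not proportional to $c_1$, then $Z$ is discrete. If $\omega(\ker c_1)$ is dense in $\R$, then $Z$ is empty.
\end{enumerate}
\end{thm}

Theorem~\ref{thm-irrational} is a special case. For the proofs of Theorems~\ref{thm-h} and~\ref{thm-dense} see Section~\ref{sec-curved}.

Some exceptional set is unavoidable in closed manifolds too. If a line in $\C P^n$ has area $1$, no Lagrangian torus has all its periods in $\frac1n\Z$. This follows from \cite{CM}, as observed in \cite{EGM}.

\subsection{An obstruction for toric orbits}

We say that a path is {\it of finite type} if for each $\gamma\in\Gamma$ the function $t\mapsto\omega_t(\gamma)$ either vanishes identically or has finitely many zeros. All real-analytic paths are of finite type, and so are generic smooth paths.

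\begin{defn}
In case (I) or (II), a {\it relay} for a path consists of times $0=t_0<t_1<\dots<t_{N+1}=1$ and classes $A_0,\dots,A_N\in H$ of Maslov index $2$ such that:
\begin{enumerate}
\item[(R1)] $A_0$ is a basic class, and $\omega_t(A_0)=\min_i\omega_t(D_i)$ for all small $t\geq0$;
\item[(R2)] $\omega_t(A_j)>0$ for $t\in[t_j,t_{j+1}]$;
\item[(R3)] for $j\geq1$ the function $\omega_t(A_j-A_{j-1})$ is positive just before $t_j$ and negative just after $t_j$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm-necessary}
In cases (I) and (II), for any $n$, every flux path of finite type admits a relay.
\end{thm}

For the proof see Section~\ref{sec-obstruction}. It follows the strategy of \cite{STV}, with a different invariant that involves only classes of Maslov index $2$.

Suppose that no function $\omega_t(\gamma)$, $\gamma\in\Gamma$, changes sign more than once. Then any relay satisfies
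\begin{equation}\label{eq-once}
0<\omega_1(A_N)\leq\omega_1(A_0).
\end{equation}
In particular, a straight flux path cannot reach the hyperplane of a facet that is nearest to $\bx$. This is the kind of bound found in \cite{EGM,STV}.

\subsection{Split tori in symplectic vector spaces}

In $\C^n$ there is no further obstruction, even for flat paths.

\begin{thm}\label{thm-criterion}
Let $L$ be a split torus in $\C^n$, $n\geq3$. A path of finite type is a flux path if and only if it admits a relay.
\end{thm}

\begin{cor}\label{cor-dimensions}
For a non-monotone split torus in $\C^n$ the set of flux paths is
\begin{enumerate}
\item[(A)] not $C^0$-dense if $n=2$;
\item[(B)] $C^0$-dense but not $C^1$-dense if $n=3$;
\item[(C)] $C^\infty$-dense if $n\geq4$.
\end{enumerate}
\end{cor}

For the proofs see Section~\ref{sec-split}.

\begin{exam}
Let $R\geq1$ and $\eta>0$. Consider the monotone split tori in $\C^3$ and $\C^4$, with $\bx+p(t)$ equal, respectively, to
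\[
(1-Rt)(1,1,1)+\eta\,(0,t,t^2),\qquad (1-Rt)(1,1,1,1)+\eta\,(0,t,t^2,t^3).
\]
The first is never a flux path, by \eqref{eq-once}. The second is always a flux path, by Theorem~\ref{thm-h}, however large $R$ and however small $\eta$ may be.
\end{exam}

\subsection{Discussion and open questions}

The isotopies in this paper are constructed without holomorphic curves. Theorem~\ref{thm-necessary} uses the Fukaya algebra of a non-monotone torus, and so relies on the virtual techniques of \cite{FOOO,Fuk}.

Question~\ref{q-main} is not settled here in dimension four. In $\C^2$ the proof of Theorem~\ref{thm-criterion} realizes the relays in which all the differences $A_j-A_{j-1}$ are primitive, but the construction for other differences needs a third coordinate. In closed manifolds we do not determine the optimal set $Z$, and we give no criterion for flat paths.

\begin{question}
Let $M$ be a closed toric manifold of dimension at least six. Is a nowhere flat path a flux path as soon as each of its points is the endpoint of some flux path?
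\end{question}

In $\C^n$ the answer is positive, by Theorem~\ref{thm-h}(A).

\section{Thin Lagrangian tori and their properties}\label{sec-thin}

\subsection{Marked tori and sheets}

A {\it marked torus} is a Lagrangian torus $L'$, contractible in $M$, with an isomorphism $H\to H_2(M,L')$ that is the identity on $H_2(M)$ and preserves the Maslov class. Its area class equals $\omega_q$ for a unique $q\in H^1(L;\R)$, called its {\it position}. A Lagrangian isotopy transports markings, and its flux is the change of position. Two marked tori are {\it equivalent} if a Hamiltonian isotopy takes one to the other, respecting the markings. Recall that a Lagrangian isotopy with constant position is induced by a Hamiltonian one.

A {\it sheet} $\cT$ over an open set $U\subset H^1(L;\R)$ assigns to each $q\in U$ an equivalence class $\cT(q)$ of marked tori at position $q$. We require that, locally in $q$, these classes be represented by a smooth family of tori. A path $p$ {\it reaches $\cT$ at time $t$} if $p(t)\in U$ and $p|_{[0,t]}$ is the flux of a piecewise smooth Lagrangian isotopy of $L$ that ends in the class $\cT(p(t))$.

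\begin{lemma}\label{lem-sheet}
\
\begin{enumerate}
\item[(A)] If $p$ reaches $\cT$ at time $t$ and $p([t,t'])\subset U$, then $p$ reaches $\cT$ at time $t'$.
\item[(B)] A path that reaches a sheet at time $1$ is a flux path.
\item[(C)] The set of flux paths is $C^0$-open in the space of paths.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Divide $[t,t']$ into intervals over which $\cT$ is represented by a smooth family. Move each family by a Hamiltonian diffeomorphism so that it begins where the previous isotopy ends.

(B) Represent cohomology classes of a torus by constant $1$-forms. Near a corner time $t_0$, the tori are the graphs of the forms $p(t)-p(t_0)+df_t$ in a Weinstein neighborhood of $L_{t_0}$. Smoothing $f_t$ in $t$ near $t_0$ does not change the flux.

(C) If $\{L_t\}$ has flux path $p$ and $p'$ is $C^0$-close to $p$, take the graphs of $p'(t)-p(t)$ in a smooth family of Weinstein neighborhoods of $L_t$.
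\end{proof}

\subsection{Tori obtained by reduction}\label{subsec-reduction}

The following construction goes back to \cite{Ch,EP}. The tori that it produces in Section~\ref{sec-split}, and their identification with split tori, are those of Brendel \cite{Br}; see also \cite{Au}.

Let $x_i=\pi|z_i|^2$ and $\phi_i\in\R/\Z$ be the action-angle coordinates on $(\C^*)^n$. Fix $\xi\in\Z^n$ with $\xi_1=1$ and put
\[
u=x_1,\quad \vartheta=\sum_i\xi_i\phi_i,\quad v_j=x_j-\xi_jx_1,\quad\theta_j=\phi_j\qquad(2\leq j\leq n).
\]
Then $\sum x_i\,d\phi_i=u\,d\vartheta+\sum v_j\,d\theta_j$. For a fixed $v$ let $I_v$ be the interval of those $u$ for which all the $x_i$ are positive. If $0<b<|I_v|$, choose a curve $c$ in the annulus $I_v\times\R/\Z$ that bounds a disk of area $b$. In these coordinates define
\[
\Theta_\xi(b,v)=c\times\T^{n-1}\times\{v\}\subset\C^n .
\]
This is a Lagrangian torus. Its relative homology has a basis $B,V_2,\dots,V_n$, where $B$ is the class of the disk and $\partial V_j$ is the $\theta_j$-circle. These classes have areas $b,v_2,\dots,v_n$. Any two choices of $c$ are isotopic through curves enclosing area $b$, so they give Hamiltonian isotopic tori.

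\begin{lemma}\label{lem-reduction}
Assume that exactly one coordinate $x_i$ vanishes at the left endpoint of $I_v$, and that $\xi_i=1$. Then $\Theta_\xi(b,v)$ is Hamiltonian isotopic to the split torus with the same $v$ and with $x_i=b$. The isotopy takes $B$ to $D_i$ and $V_j$ to $D_j-\xi_jD_1$.
\end{lemma}

\begin{proof}
The functions $v_j$ generate an action of the subtorus $\ker\xi\subset\T^n$. Consider the part of their level set that lies over $I_v$ and its left endpoint. The action on it is free because $\xi_i=1$. The quotient is an open disk, obtained by adding a point to the annulus.

In this disk move $c$ to the circle $\{x_i=b\}$ through curves enclosing area $b$. Their preimages form a Lagrangian isotopy. Throughout it, $\partial V_j$ is an orbit of $v_j$, and $B$ is represented by a section over the enclosed disk. Hence the areas are constant and the final classes are as stated.
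\end{proof}

Take $n=2$, $\xi=(1,1)$ and $\rho>0$. Embed the open disk $D(\rho)$ of area $\rho$ symplectically in the annulus $\{\rho<u<3\rho\}$. This gives a symplectic embedding
\[
\jmath:D(\rho)\times\T^1\times(-\rho,\rho)\to\{x_1,x_2<4\rho\}\subset\C^2 .
\]
For $0<b,v<\rho$ the lemma provides an isotopy with constant areas
\begin{equation}\label{eq-j}
\jmath\big(T(b)\times\T^1\times\{v\}\big)\ \simeq\ T(b,b+v),\qquad B\mapsto D_1,\quad V_2\mapsto D_2-D_1 .
\end{equation}
It can be kept inside $\{x_1,x_2<4\rho\}$. In particular $\mu(V_2)=0$.

\subsection{Standard germs}

Fix $1\leq s\leq n$ and put $k=n-s$. Consider $\C^s\times T^*\T^k$ with coordinates $(z,\theta,v)$ and the form $\omega_{\C^s}+\sum dv_j\wedge d\theta_j$. It contains the isotropic tori $K_v$ and the Lagrangian tori $T(a;v)$ given by
\[
K_v=\{0\}\times\T^k\times\{v\},\qquad T(a;v)=T(a)\times\T^k\times\{v\}.
\]

Let $e$ be a symplectic embedding of a neighborhood of $K_{v^0}$ into $M$. Let $h$ be a null-homotopy of $e|_{K_{v^0}}$, viewed as a map of the cone over $\T^k$. For $(a,v)$ near $(0,v^0)$ the torus $e(T(a;v))$ carries the following relative classes. The class $A_i$, $1\leq i\leq s$, is that of the small disk in the $i$-th factor $\C$. The class $V_j$, $1\leq j\leq k$, is obtained by moving a $\theta_j$-circle linearly into $K_{v^0}$ and then contracting it by $h$.

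We call $(e,h)$ a {\it standard germ at $v^0$} if
\begin{itemize}
\item $\omega(V_j)=v_j$ for all $j$;
\item the symplectic trivialization of $e^*TM|_{K_{v^0}}$ given by $de$ extends to a symplectic trivialization of $h^*TM$.
\end{itemize}
Such a pair is also standard at all points near $v^0$.

The obstruction to the second condition lies in the group $[\T^k,U(n)]$. On the $j$-th circle its determinant has degree $\pm\mu(V_j)/2$. A map that factors through a circle is homotopic to a map into $U(1)\subset U(n)$. Therefore:
\begin{enumerate}
\item[$(*)$] If the obstruction is a product of classes that factor through circles, and $\mu(V_j)=0$ for all $j$, then the obstruction vanishes.
\end{enumerate}

\begin{exam}\label{ex-toric}
Consider a Darboux chart whose domain is a star-shaped $\T^n$-invariant open subset of $\C^n$. Take an orbit in it on which exactly the first $s$ coordinates vanish. A neighborhood of the orbit is parametrized symplectically by
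\[
(z,\theta,v)\mapsto\Big(e^{-2\pi i\sum\theta_j}z_1,\ z_2,\dots,z_s,\ \big(\sqrt{v_j/\pi+|z_1|^2}\;e^{2\pi i\theta_j}\big)_{1\leq j\leq k}\Big).
\]
The tori $T(a;v)$ go to split tori. With the radial null-homotopy we have $A_i=D_i$ and $V_j=D_{s+j}-D_1$. Along the orbit, the differential is a constant matrix multiplied by a homomorphism $\T^k\to\T^n\subset U(n)$. By $(*)$, this germ is standard.
\end{exam}

We use Gromov's h-principle for subcritical isotropic embeddings (\cite{Gr}, \cite[Section 12.4]{EM}) in the following form. Let $K$ be a closed manifold with $\dim K<n$. A formal isotropic embedding is an embedding $f:K\to M$ with $f^*\omega$ exact, together with a homotopy of bundle monomorphisms over $f$ from $df$ to an isotropic monomorphism. The inclusion of the space of isotropic embeddings into the space of formal ones is a weak homotopy equivalence.

\begin{lemma}\label{lem-germs}
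\
\begin{enumerate}
\item[(A)] There is a standard germ at every $v^0\in\R^k$.
\item[(B)] Let $(e,h)$ and $(e',h')$ be standard germs at $v^0$. For all $(a,v)$ near $(0,v^0)$, a Hamiltonian isotopy takes $e(T(a;v))$ to $e'(T(a;v))$ and matches the classes $A_i,V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first explain how to adjust the flux of an isotropic isotopy $f_t:\T^k\to M$ with trivial symplectic normal bundle. Extend $f_t$ to a family of symplectic embeddings $e_t$ of a neighborhood of $K_0$. For a smooth function $r(t)$ and a large integer $N$, the maps
\[
\theta\mapsto e_t\Big(\frac{r(t)}{\sqrt{\pi N}}\,e^{\pm2\pi iN\theta_j},0,\dots,0;\ \theta,0\Big)
\]
are isotropic embeddings. Passing from $f_t$ to them changes the flux on the $j$-th circle by $\pm r(t)^2$ and leaves the other components unchanged. This operation can be iterated.

(A) Example~\ref{ex-toric}, applied in a small Darboux ball, gives a standard germ at some $v^1$. The operation above gives an isotropic isotopy of its central torus with total flux $v^0-v^1$. Extend the isotopy to neighborhoods, translate the coordinate $v$, and add the trace of the isotopy to the null-homotopy.

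(B) Put $K=K_{v^0}$. Joining $h$ to the reverse of $h'$ gives a homotopy $f_t$ from $e|_K$ to $e'|_K$ with zero total flux. It is covered by symplectic trivializations $\Phi_t$ of $f_t^*TM$ that connect $de$ to $de'$.

Since $2k+1<2n$, we may assume that $f_t$ is an isotopy. The manifold of $k$-frames in $\R^{2n}$ is $(2n-k-1)$-connected, and $k+1\leq 2n-k-1$. Hence $df_t$ and $\Phi_t|_{TK}$ are homotopic through monomorphisms, relative to $t=0,1$. We have thus obtained a path of formal isotropic embeddings. By the h-principle it can be deformed, relative to its ends, to an isotropic isotopy, still denoted $f_t$. The group $Sp(2n)$ fibers over the space of isotropic $k$-frames. So $\Phi_t$ can be carried along the deformation, and then $\Phi_t|_{TK}=df_t$.

Make $f_t$ stationary near $t=0,1$. Each component $c(t)$ of its flux then vanishes near the ends. Write
\[
c=\Big(\frac{\chi+c}2\Big)^2-\Big(\frac{\chi-c}2\Big)^2,
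\]
where $\chi$ vanishes near the ends and equals $1$ on the support of $c$. After $2k$ applications of the operation above, the flux of $f_t$ vanishes for all $t$. Scaling $r$ to zero shows that each application is a deformation of isotropic isotopies relative to the ends, so $\Phi_t$ can again be carried along.

The parametric isotropic neighborhood theorem now gives symplectic embeddings $e_t$ of a neighborhood of $K$ with $e_t|_K=f_t$, $e_0=e$ and $e_1=e'$. The vector field that generates them is dual to a closed $1$-form. This form is exact on $f_t(K)$, and hence near $f_t(K)$. Cutting off its primitive gives a Hamiltonian isotopy of $M$ that takes $e$ to $e'$ near $K$. It matches the classes $V_j$, because $f_t$ is homotopic to the concatenation we started with.
\end{proof}

\subsection{The thin sheets}

Call a non-empty set $\cA=\{A_1,\dots,A_s\}\subset H$ {\it admissible} if $\mu(A_i)=2$ for all $i$ and $\partial A_1,\dots,\partial A_s$ is part of a basis of $H_1(L)$. A {\it frame} for $\cA$ is an ordering of $\cA$ together with classes $V_1,\dots,V_k\in\Gamma$ whose boundaries complete this basis. Frames exist, since Maslov indices can be corrected by multiples of $A_1$.

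A frame gives affine coordinates $a_i=\omega_q(A_i)$, $v_j=\omega_q(V_j)$ on $H^1(L;\R)$. It also turns the torus $e(T(a;v))$ of a standard germ into a marked torus at the position $(a,v)$.

\begin{prop}\label{prop-sheets}
There is $\eps\in(0,+\infty]$, depending only on $M$, and for each admissible $\cA$ there is a sheet $\cT_\cA$ over
\[
U_\cA=\{q\mid 0<\omega_q(A)<\eps\ \text{ for all }A\in\cA\},
\]
with the following properties.
\begin{enumerate}
\item[(A)] For any frame and any standard germ at $v^0$, the tori $e(T(a;v))$ represent $\cT_\cA$ for $(a,v)$ near $(0,v^0)$.
\item[(B)] If $q\in U_\cA$, $A,A'\in\cA$ and $\omega_q(A)<\omega_q(A')$, then
\[
\cT_\cA(q)=\cT_{\cA\setminus\{A'\}}(q).
\]
\item[(C)] If $M=\C^n$, then $\eps=+\infty$. If in addition $|\cA|=n$, then $\cT_\cA$ is represented by the split tori, marked so that $\cA$ is the set of basic classes.
\end{enumerate}
\end{prop}

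In $\C^n$ this is a version of Chekanov's classification of split tori and their monodromy \cite{Ch}. The idea of changing the periods of a thin torus by dragging it over spheres is due to Chekanov and Schlenk \cite{CS}. We use it to obtain the compactness that makes $\eps$ uniform.

\begin{proof}
Fix $s$. Consider the abstract group
\[
H_2(M)\oplus\Z\langle A_1,\dots,A_s\rangle\oplus\Z\langle V_1,\dots,V_k\rangle ,
\]
with $\mu=2c_1$ on $H_2(M)$, $\mu(A_i)=2$ and $\mu(V_j)=0$. Let $G$ be the group of its automorphisms that fix $H_2(M)$ pointwise, permute the $A_i$ and preserve $\mu$. Any two frames for the same admissible set differ by an element of $G$. The group $G$ acts on Lagrangian tori equipped with a frame, by changing the frame. Accordingly, it acts affinely on the vectors of areas $(a,v)$.

It suffices to construct a $G$-equivariant assignment $(a,v)\mapsto\tau(a,v)$ of Hamiltonian isotopy classes of framed tori with areas $(a,v)\in(0,\eps)^s\times\R^k$, locally represented by smooth families. This problem depends on $s$ but not on $\cA$.

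\medskip\noindent{\bf Step 1. $G$ acts on standard germs.}
Let $(e,h)$ be a standard germ at $v^0$ and let $g\in G$. We claim that the tori of this germ, with their frames changed by $g$, are the tori of a standard germ at $v^1$, where $(0,v^1)=g(0,v^0)$.

The group $G$ is generated by the permutations of the $A_i$, by $GL(k,\Z)$, and by the substitutions
\[
V_j\mapsto V_j+S+\sum_l n_lA_l,\qquad S\in H_2(M),\quad c_1(S)+\sum_l n_l=0 .
\]
In particular, $G$ is finitely generated. For the first two kinds of generators, precompose $e$ with the corresponding linear symplectomorphism of the model.

For the third kind, precompose $e$ with the symplectomorphism that multiplies each $z_l$ by $e^{2\pi i n_l\theta_j}$ and subtracts $\omega(S)+\sum n_l\pi|z_l|^2$ from $v_j$. Since $M$ is simply connected, $S$ is spherical. Append to $h$ a homotopy between constant maps, depending on $\theta$ only through $\theta_j$, in which the $\theta_j$-circle sweeps $S$. The new germ has the required classes and areas. Its obstruction is a product of classes that factor through $\theta_j$, so it is standard by $(*)$.

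\medskip\noindent{\bf Step 2. The case $M=\C^n$.}
Choose a standard germ at $0$. Let $\tau(a,v)$ be the class of
\[
c^{-1/2}\cdot e\big(T(ca;cv)\big)
\]
for small $c>0$. It does not depend on $c$, because varying $c$ gives an isotopy with constant areas. Here $G$ acts linearly on $(a,v)$. So Step~1 and Lemma~\ref{lem-germs}(B) show that $\tau$ is equivariant and independent of the germ.

For a given $v^0$ and small $c$, the map $c^{-1/2}e(\sqrt c\,z,\theta,cv)$ defines a standard germ at $v^0$. Hence (A) follows from Lemma~\ref{lem-germs}(B). Taking $e=\mathrm{id}$ for $s=n$ gives (C).

\medskip\noindent{\bf Step 3. The case of closed $M$.}
Choose $S_0\in H_2(M)$ with $\omega(S_0)>0$ and put
\[
\nu=sS_0-c_1(S_0)(A_1+\dots+A_s),\qquad c=s\,\omega(S_0).
\]
The class $\nu$ has Maslov index zero and is fixed by $G$. Therefore the substitutions $V_j\mapsto V_j+m_j\nu$ form a normal subgroup $\Lambda\cong\Z^k$ of $G$.

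If $\eps$ is small, the area of $\nu$ lies in $[c/2,2c]$ for all $a\in[0,\eps)^s$. The group $\Lambda$ translates each $v_j$ by multiples of this area. So every point can be moved by $\Lambda$ to a point whose $v$-component is in the interior of $Q=[0,3c]^k$. We say that a point {\it lies over} $Q$ if its $v$-component is in $Q$.

There is a finite set $\Sigma\subset G$, containing the identity, with the following property. If $(a,v)$ and $g(a,v)$ both lie over $Q$, then $g$ is a product of elements of $\Sigma$ for which all the intermediate images of $(a,v)$ lie over $Q$. To see this, write $g$ as a word in a fixed finite symmetric generating set. After each letter insert an element of $\Lambda$ that returns the point over $Q$. The inserted elements belong to a fixed finite set. By normality, the new word differs from $g$ by an element of $\Lambda$. That element takes a point over $Q$ to a point over $Q$, so it also belongs to a fixed finite set.

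By Lemma~\ref{lem-germs}(A), we can cover $Q$ by the interiors of finitely many closed balls $Q_\alpha$, each with a pair $(e_\alpha,h_\alpha)$ that is standard at all points of $Q_\alpha$. We claim that the following holds once $\eps$ is small enough.
\begin{quote}
Let $g\in\Sigma$, $a\in(0,\eps)^s$, $v\in Q_\alpha$, and $g(a,v)=(a^*,v^*)$ with $v^*\in Q_\beta$. Then $g\cdot e_\alpha(T(a;v))$ and $e_\beta(T(a^*;v^*))$ are Hamiltonian isotopic as framed tori.
\end{quote}
Otherwise there is a sequence of counterexamples with fixed $g,\alpha,\beta$ and with $(a,v)\to(0,v^0)$. In the limit $v^0\in Q_\alpha$ and $g(0,v^0)\in\{0\}\times Q_\beta$. This contradicts Step~1 and Lemma~\ref{lem-germs}(B).

For $v\in Q\cap Q_\alpha$ let $\tau(a,v)$ be the class of $e_\alpha(T(a;v))$. The claim with $g=1$ shows that this is well defined. By the choice of $\Sigma$, we have $\tau(g(a,v))=g\cdot\tau(a,v)$ for every $g\in G$ such that both points lie over $Q$. Hence $\tau$ extends equivariantly to all $v$. Moving a point over the interior of $Q$ shows that $\tau$ is locally represented by smooth families. Together with Step~1 and Lemma~\ref{lem-germs}(B), it also gives (A).

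\medskip\noindent{\bf Step 4. Proof of (B).}
Let $M$ be closed. Choose the frame so that $A=A_{s-1}$, $A'=A_s$ and $v\in Q\cap Q_\alpha$. Fix $\rho$ so small that each $e_\alpha$ is defined whenever all $\pi|z_i|^2<4\rho$ and $v$ is near $Q_\alpha$.

Let $e'_\alpha$ be the composition of $e_\alpha$ with the map $\jmath$ of Section~\ref{subsec-reduction} in the variables $z_{s-1},z_s$. It is an embedding of a part of $\C^{s-1}\times T^*\T^{k+1}$. As a null-homotopy, first contract the central circle of $\jmath$ linearly in $\C^2$ and then use $h_\alpha$. The obstruction factors through the new circle, whose class has Maslov index zero and the correct area. By $(*)$, the pair is standard at every point of the compact set $[0,\rho/2]\times Q_\alpha$.

Apply (A) with $s-1$ in place of $s$. By compactness, after decreasing $\eps\leq\rho/2$, the tori of $e'_\alpha$ represent the sheet $\cT_{\cA\setminus\{A'\}}$ over this entire set. By \eqref{eq-j}, if $a_{s-1}<a_s<\eps$, then
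\[
e'_\alpha\big(T(a_1,\dots,a_{s-1};\,a_s-a_{s-1},v)\big)
\]
is Hamiltonian isotopic to $e_\alpha(T(a;v))$ with the frame
\[
A_1,\dots,A_{s-1};\ A_s-A_{s-1},V_1,\dots,V_k .
\]
This is (B). Only finitely many $s$ and $\alpha$ occur, so a single $\eps$ serves for all of them.

For $M=\C^n$ the same argument proves (B) near $(a,v)=(0,0)$, and rescaling proves it everywhere.
\end{proof}

\section{Curved paths -- proofs}\label{sec-curved}

In this section $n\geq3$. We write $\cT_A$ and $U_A$ for $\cT_{\{A\}}$ and $U_{\{A\}}$. For a path $p$ we put $y(t)=\omega_t|_\Gamma$.

\subsection{Changing the small disk}

Call $t_0\in(0,1)$ a {\it turning time} if $y(t_0)\neq0$ and there is $g\in\Gamma\otimes\R$, lying in no rational hyperplane, such that $\omega_{t_0}(g)=0$ and $\omega_t(g)>0$ for all $t\neq t_0$ near $t_0$.

\begin{lemma}\label{lem-turning}
The turning times of a nowhere flat path are dense in $[0,1]$.
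\end{lemma}

\begin{proof}
Suppose that $y\wedge\dot y\wedge\ddot y=0$ on an interval. If $y\wedge\dot y\neq0$ somewhere in it, then near that point $y$ satisfies a second order linear differential equation with scalar coefficients, and so stays in a fixed plane. Otherwise $y$ stays in a fixed line on a subinterval. Both cases contradict the hypothesis. Thus the closed set $\{y\wedge\dot y\wedge\ddot y=0\}$ has empty interior.

Similarly, for each non-zero $\lambda\in\Hom(\Gamma,\Z)$ the closed set $\{\lambda\wedge y\wedge\dot y=0\}$ has empty interior. Otherwise $y$ would stay in a fixed line modulo $\lambda$ on some interval.

By Baire's theorem, the times $t_0$ outside all these sets are dense. At such a time, the common kernel of $y(t_0)$ and $\dot y(t_0)$ is contained neither in a rational hyperplane nor in the kernel of $\ddot y(t_0)$. Take a generic $g$ in this common kernel with $\ddot y(t_0)(g)>0$.
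\end{proof}

We need Vinogradov's theorem \cite[Chapter XI]{Vin}: for irrational $\alpha$ the numbers $P\alpha$, with $P$ prime, are equidistributed modulo $1$. By Weyl's criterion, the vectors $P(\alpha_1,\dots,\alpha_r)$ are then equidistributed in $\R^r/\Z^r$ whenever $1,\alpha_1,\dots,\alpha_r$ are rationally independent.

\begin{lemma}\label{lem-transfer}
Let $\{A\}$ and $\{B\}$ be admissible, and let $t_0$ be a turning time with $p(t_0)\in U_A\cap U_B$. If $p$ reaches $\cT_A$ at all times slightly before $t_0$, then $p$ reaches $\cT_B$ at a time arbitrarily soon after $t_0$.
\end{lemma}

\begin{proof}
Since $n\geq3$, there is a primitive $\lambda\in H^1(L;\Z)$ with $\lambda(A)=\lambda(B)=0$. As $H=\Z A\oplus\Gamma$, we have $\lambda(\Gamma)=\Z$. Let $g$ be as in the definition of a turning time. Changing the sign of $\lambda$ if necessary and multiplying $g$ by a positive number, we arrange that $\lambda(g)=1$.

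Since $y(t_0)\neq0$, there is $g_0\in\Gamma\otimes\R$ with
\[
0<\omega_{t_0}(A+g_0)<\min\{\omega_{t_0}(A),\omega_{t_0}(B)\}.
\]
Subtracting a multiple of $g$, we may assume that $\lambda(g_0)=0$.

Choose a basis of $\Gamma$ in which $\lambda$ is the first coordinate. Then $g=(1,\alpha_1,\dots,\alpha_r)$ has rationally independent entries. By Vinogradov's theorem there are primes $P\to\infty$ and classes $\gamma_P\in\Gamma$ with
\[
\lambda(\gamma_P)=P,\qquad \gamma_P-Pg\to g_0 .
\]
Put $C=A+\gamma_P$.

For large $P$ the set $\{B,C\}$ is admissible. Indeed, choose $\lambda'\in H^1(L;\Z)$ with $\lambda'(B)=0$ that is not proportional to $\lambda$. Since $H=\Z B\oplus\Gamma$, the restrictions of $\lambda$ and $\lambda'$ to $\Gamma$ are not proportional either. So $\lambda'(g)$ is irrational. As $\lambda'(C)/P\to\lambda'(g)$, the integer $\lambda'(C)$ is not divisible by the prime $P=\lambda(C)$. Hence $\partial C$ is primitive in $H_1(L)/\Z\,\partial B$. In the same way, $\{A,C\}$ is admissible.

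Fix a short closed interval $I$ with $t_0$ in its interior, and a number $a'<\eps$, such that on $I$
\[
\omega_t(A+g_0)>0,\qquad 0<\omega_t(A),\,\omega_t(B)<a',\qquad \omega_t(g)>0\ \text{ for }t\neq t_0 .
\]
Uniformly on $I$ we have
\[
\omega_t(C)=\omega_t(A+g_0)+P\,\omega_t(g)+o(1).
\]
So for large $P$ the area of $C$ is positive on $I$. It is smaller than the areas of $A$ and $B$ at $t_0$, and it exceeds $a'$ at both ends of $I$. Let $t_-<t_0<t_+$ be the times nearest to $t_0$ at which it equals $a'$.

On $[t_-,t_+]$ the path stays in $U_{\{A,C\}}\cap U_{\{B,C\}}$. By Proposition~\ref{prop-sheets}(B),
\begin{align*}
\cT_A&=\cT_{\{A,C\}} &&\text{at }p(t_-),\\
\cT_{\{A,C\}}&=\cT_C=\cT_{\{B,C\}} &&\text{at }p(t_0),\\
\cT_{\{B,C\}}&=\cT_B &&\text{at }p(t_+).
\end{align*}
Lemma~\ref{lem-sheet}(A) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-h}}

Let $Z$ be the complement of the union of the sets $U_B$ over all admissible $\{B\}$. It is closed. Let $p$ be nowhere flat and assume that it avoids $Z$ for $t>0$.

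\medskip\noindent{\bf Step 1. Reaching a thin sheet.}
In cases (I) and (III), the torus $L$ represents $\cT_\cA(0)$, where $\cA$ consists of the classes of its $n$ coordinate disks. This follows from parts (C) and (A) of Proposition~\ref{prop-sheets}, respectively. It is the only place where $\bx$ must be small in case (III). Thus $p$ reaches $\cT_\cA$ at all small times.

In case (II), move $L$ through the toric fibers over $\bx+p(t)$. If this curve stays in $\Int\Delta$, we are done. Otherwise let $t_*$ be the first time at which it meets the boundary. Let $\cA$ consist of the basic classes of the facets through $\bx+p(t_*)$. Choose a vertex of the smallest face containing that point. The equivariant Darboux chart at this vertex contains the fiber over $\bx+p(t_*)$, and it is star-shaped because $\Delta$ is convex. By Example~\ref{ex-toric} and Proposition~\ref{prop-sheets}(A), the path reaches $\cT_\cA$ at all times slightly before $t_*$.

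\medskip\noindent{\bf Step 2. Reaching a sheet with one class.}
In all cases $p$ reaches $\cT_\cA$ at every time of some open interval. Choose a time in it at which the set $\cA_0$ of members of $\cA$ with the least area is as small as possible. This set is then constant on an interval $I$ around that time. By Proposition~\ref{prop-sheets}(B), the path reaches $\cT_{\cA_0}$ at all times of $I$. We have $|\cA_0|<n$, since otherwise $p(I)$ would lie in a line and $p$ would be flat on $I$.

Choose $A\in\cA_0$ and a primitive $\lambda\in H^1(L;\Z)$ that vanishes on $\cA_0$. As before, $\lambda(\Gamma)=\Z$. Since $p$ is not flat on $I$, there are $t'<t''$ in $I$ such that $\lambda|_\Gamma$, $y(t')$ and $y(t'')$ are linearly independent. The inequalities $y(t')>0>y(t'')$ therefore cut out a region of the hyperplane $\{\lambda=1\}\subset\Gamma\otimes\R$ that contains arbitrarily large balls. Hence there is $\gamma\in\Gamma$ with
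\[
\lambda(\gamma)=1,\qquad\omega_{t'}(\gamma)>0>\omega_{t''}(\gamma).
\]
Put $C=A+\gamma$. The set $\cA_0\cup\{C\}$ is admissible.

For small $\eta>0$, replace $[t',t'']$ by a subinterval on which $\omega_t(\gamma)$ goes from $\eta$ to $-\eta$ while staying in $[-\eta,\eta]$. On this subinterval the path lies in $U_{\cA_0\cup\{C\}}$. The sheet $\cT_{\cA_0\cup\{C\}}$ agrees with $\cT_{\cA_0}$ at $p(t')$ and with $\cT_C$ at $p(t'')$. So $p$ reaches $\cT_C$ at time $t''$.

\medskip\noindent{\bf Step 3. Continuing to the end.}
The compact set $p([t'',1])$ avoids $Z$. Hence $[t'',1]$ is covered by finitely many consecutive overlapping intervals $I_0,\dots,I_N$ with $p(I_j)\subset U_{B_j}$, where each $\{B_j\}$ is admissible and $B_0=C$. By Lemma~\ref{lem-turning}, the interior of each overlap contains a turning time. Applying Lemmas~\ref{lem-sheet}(A) and~\ref{lem-transfer} alternately, we see that $p$ reaches $\cT_{B_N}$ at time $1$. By Lemma~\ref{lem-sheet}(B), it is a flux path.

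\medskip\noindent{\bf Step 4. The set $Z$.}
In case (I) we have $\eps=+\infty$, and every class of Maslov index $2$ is admissible. One of these classes has positive $\omega_q$-area unless $\omega_q|_\Gamma=0$ and $\omega_q(D_1)\leq0$. This gives the formula in (A). No flux path meets $Z$, because by \cite{Vit} every Lagrangian torus in $\C^n$ has a class of positive area and positive Maslov index.

Let $M$ be closed. Fix an admissible $\{A\}$ and linearly independent classes $\lambda_1,\lambda_2,\lambda_3\in H^1(L;\Z)$ with $\lambda_i(A)=1$. Put $\Gamma_i=\Gamma\cap\ker\lambda_i$. Every class in $A+\Gamma_i$ is admissible. So for $q\in Z$ the coset $\omega_q(A+\Gamma_i)$ misses $(0,\eps)$, and therefore
\begin{equation}\label{eq-cyclic}
\omega_q(\Gamma_i)=\kappa_i\Z,\qquad\text{where }\kappa_i=0\text{ or }\kappa_i\geq\eps .
\end{equation}

Suppose that $[\omega]$ is proportional to $c_1$. Then $\omega_q=q-q_0$ on $\Gamma$, and $\partial\Gamma$ has rank $n$. By \eqref{eq-cyclic}, for each $i$ the class $q-q_0$ lies in a rational two-dimensional subspace containing $\lambda_i$. These three subspaces cannot all coincide. Thus $q-q_0$ lies on a rational line, which proves (B).

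Otherwise there is $S\in H_2(M)$ with $c_1(S)=0$ and $\omega(S)>0$. Note that $\ker c_1\subset\Gamma_i$. If $\omega(\ker c_1)$ is dense, then \eqref{eq-cyclic} is impossible and $Z$ is empty. In general, $\omega(S)/\kappa_i$ is a positive integer not exceeding $\omega(S)/\eps$. Hence $\omega_q(\Gamma_1+\Gamma_2+\Gamma_3)$ lies in a discrete subgroup of $\R$ that does not depend on $q\in Z$.

The group $\partial\Gamma$ has rank $n$ if $c_1\neq0$, and rank $n-1$ if $c_1=0$. In both cases the restrictions of the $\lambda_i$ to it span a space of dimension at least two. So $\partial(\Gamma_1+\Gamma_2+\Gamma_3)$ has finite index in $\partial\Gamma$. It follows that $Z$ is discrete in the first case, and lies in countably many parallel lines in the second. \qed

\subsection{Proof of Theorem~\ref{thm-dense}}

Openness is Lemma~\ref{lem-sheet}(C). In each of the three cases the functionals $\omega_q|_\Gamma$, $q\in H^1(L;\R)$, span a space of dimension at least three. Indeed, this dimension is $n-1$ for $\C^n$ and at least $n$ for closed $M$ with $c_1\neq0$. If $M$ is closed and $c_1=0$, the functionals form an affine space of dimension $n-1$ that misses the origin.

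Any path can therefore be approximated by a polynomial path $p$ for which $y(t)$ takes three linearly independent values. The paths $p(t)+tw$ have the same property for small $w\in H^1(L;\R)$. Being analytic, they are nowhere flat. Such a path meets $Z$ at a positive time only if $w=(q-p(t))/t$ for some $q\in Z$ and $t>0$. These $w$ lie in countably many images of smooth maps from surfaces, which have measure zero since $n\geq3$. For all other small $w$, Theorem~\ref{thm-h} applies. \qed

\section{The obstruction -- proofs}\label{sec-obstruction}

We attach to a Lagrangian torus a finite set of classes of Maslov index $2$. It records the first obstruction to deforming the evaluation at a point to an augmentation of the Fukaya algebra. That asphericity singles out Maslov index $2$ is an idea of Fukaya \cite{Fuk06}; see also \cite{Da}.

\subsection{The leading classes of a torus}

Let $L'$ be a Lagrangian torus in $M$, with a base point and a spin structure, and let $\Omega$ be its de Rham algebra. Call a submonoid of $H_2(M,L')$ {\it discrete} if its non-zero elements have positive area and only finitely many of them have area below any given bound. We use the following results of \cite{FOOO} and \cite[Sections 7--14]{Fuk}. The operations are indexed by relative classes, as in \cite[Section 3]{STV}.
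\begin{enumerate}
\item[(F1)] Let $J$ be a tame almost complex structure, standard at infinity if $M=\C^n$. The classes of stable $J$-holomorphic disks generate a discrete monoid $\Pi_J$. A choice of perturbations gives a filtered $A_\infty$-structure
\[
\mathfrak m_{k,\beta}:\Omega[1]^{\otimes k}\to\Omega[1],\qquad k\geq0,\quad\beta\in\Pi_J,
\]
with $\deg\mathfrak m_{k,\beta}=1-\mu(\beta)$. Its part with $\beta=0$ is the de Rham algebra. If $\beta$ has the least positive area in $\Pi_J$ and its moduli space consists of regular smooth disks, then $\mathfrak m_{0,\beta}$ is Poincar\'e dual to the cycle swept by their boundaries.
\item[(F2)] The structures given by two choices of $J$ and perturbations are related by a filtered $A_\infty$-homomorphism. It is supported in a discrete monoid, and its part with $\beta=0$ is the identity.
\end{enumerate}

Let $\cC$ be the graded dual of the tensor coalgebra $\bigoplus_{k\geq0}\Omega[1]^{\otimes k}$. It is a graded associative algebra. We consider formal series $X=\sum X_\beta z^\beta$ with coefficients in $\cC$, each supported in some discrete monoid, and set $\deg z^\beta=\mu(\beta)$. Let $\val X$ be the least area of a class with $X_\beta\neq0$. The non-zero coefficients of that area are called {\it leading}. Dualizing (F1) gives a derivation $\bd=\sum\bd_\beta z^\beta$ of degree $1$ with $\bd^2=0$.

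Evaluation of functions at the base point, with the appropriate sign, is an element $\chi_0\in\cC$ of degree $1$ that satisfies $\bd_0\chi_0+\chi_0^2=0$. Put $\nabla=\bd_0+[\chi_0,\cdot\,]$. The complex $(\cC,\nabla)$ is dual to the two-sided bar complex $B(\R,\Omega,\R)$, so it computes $\mathrm{Ext}_\Omega(\R,\R)$. The inclusion of the constant forms is a quasi-isomorphism from an exterior algebra on $n$ generators of degree $1$ to $\Omega$. The Ext-algebra of that exterior algebra is a power series ring on $n$ generators of total degree $0$. Therefore
\begin{equation}\label{eq-ext}
H^j(\cC,\nabla)=0\qquad\text{for }j\neq0 .
\end{equation}

A {\it point cochain} is a series $\chi=\chi_0+\sum_{\beta\neq0}\chi_\beta z^\beta$ of degree $1$. Its {\it curvature} $F=\bd\chi+\chi^2$ satisfies $\bd F+[\chi,F]=0$. So the leading coefficients of $F$ are $\nabla$-closed. Call $\chi$ {\it reduced} if none of them is $\nabla$-exact. This includes the case $F=0$.

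There is a reduced point cochain supported in $\Pi_J$. Indeed, if a leading coefficient satisfies $F_\beta=\nabla c$, subtract $cz^\beta$ from $\chi$. This removes $F_\beta$ and otherwise changes only terms of larger area. Start from $\chi_0$ and proceed in order of increasing area. The process either stops or converges to a cochain with $F=0$.

For a reduced $\chi$, let $\cB(L')$ be the set of classes of the leading coefficients of $F$. It is finite, and its elements have the same positive area. Since $\deg F_\beta=2-\mu(\beta)$, they all have Maslov index $2$, by \eqref{eq-ext}.

\begin{lemma}
The set $\cB(L')$ does not depend on $\chi$, on $J$ or on the perturbations.
\end{lemma}

\begin{proof}
First fix the $A_\infty$-structure. Let $\chi,\chi'$ be point cochains with curvatures $F,F'$, and let $E$ be a real number with $\val F,\val F'\geq E$. It suffices to show that $F_\beta$ and $F'_\beta$ are $\nabla$-cohomologous whenever $\omega(\beta)=E$.

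Put $E'=\val(\chi'-\chi)$. For $\omega(\beta)\leq E'$ we have
\[
F'_\beta-F_\beta=\nabla(\chi'_\beta-\chi_\beta).
\]
If $E'\geq E$, we are done. Otherwise the leading coefficients of $\chi'-\chi$ are closed and of odd degree. By \eqref{eq-ext} they have the form $\nabla c_\beta$. Put $g=1+\sum c_\beta z^\beta$ and replace $\chi$ by $g^{-1}\chi g+g^{-1}\bd g$. This increases $E'$. It replaces $F$ by $g^{-1}Fg$, which has the same coefficients of area at most $E$. All the series involved are supported in one discrete monoid, so after finitely many steps $E'\geq E$.

The dual of a homomorphism as in (F2) is a map of differential graded algebras that equals the identity modulo terms of positive area. It takes a reduced point cochain to a point cochain whose curvature has the same leading coefficients. This proves independence of the remaining choices.
\end{proof}

\begin{lemma}\label{lem-local}
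Let $\{L_t\}$ be a Lagrangian isotopy of tori. Transport the base point, the spin structure and relative homology along it, and let $\omega_t$ be the area class of $L_t$. Fix $t_0$. For all $t$ near $t_0$, the set $\cB(L_t)$ consists of the elements of $\cB(L_{t_0})$ with the least $\omega_t$-area.
\end{lemma}

\begin{proof}
We use Fukaya's trick, as in \cite{Fuk,STV}. Choose $J$, perturbations, and a reduced $\chi$ supported in $\Pi_J$ for the torus $L_{t_0}$. Extend the isotopy to compactly supported diffeomorphisms $f_t$ of $M$ with $f_{t_0}=\mathrm{id}$.

For $t$ near $t_0$ the structure $(f_t)_*J$ is tame. It has the same moduli spaces as $J$, so the same perturbations and the same operations can be used for $L_t$. Comparing $f_t^*\omega$ with $\omega$ on $J$-complex lines gives a constant $c$ such that
\[
|\omega_t(\beta)-\omega_{t_0}(\beta)|\leq c\,|t-t_0|\,\omega_{t_0}(\beta)\qquad\text{for all }\beta\in\Pi_J .
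\]
Thus $\chi$ is also a point cochain for $L_t$, with the same curvature $F$.

If $F=0$, both sets are empty. Otherwise there is a gap between the area of the classes in $\cB(L_{t_0})$ and the areas of all other classes in $F$. By the estimate, for $t$ near $t_0$ the leading coefficients of $F$ with respect to $\omega_t$ are among those with respect to $\omega_{t_0}$. So $\chi$ is still reduced, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-necessary}}

We first compute $\cB(L)$ using the toric complex structure. A non-constant stable disk has a non-constant component that meets $L$. This component does not lie in a toric divisor. By positivity of intersections, its class is a non-zero combination of the $D_i$ with non-negative coefficients. Hence the stable disks of least area are the smooth disks in the basic classes of least area. By \cite{CO} they are regular, and in each such class exactly one passes through a given point of $L$.

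It follows that the leading coefficients of the curvature of $\chi_0$ occur exactly in these classes. Each of them takes the value $\pm1$ on $1\in\Omega[1]^{\otimes0}$, while $\nabla$-exact elements vanish there. So $\chi_0$ is reduced, and $\cB(L)$ is the set of basic classes of least area.

Now let $\{L_t\}$ be an isotopy of $L$ whose flux path is of finite type. By Lemma~\ref{lem-local}, the set of $t$ with $\cB(L_t)\neq\emptyset$ is open and closed, so it is all of $[0,1]$. By the same lemma, the finite type condition and compactness, there is a subdivision $0=t_0<\dots<t_{N+1}=1$ such that $\cB(L_t)$ is constant on each interval $(t_j,t_{j+1})$. Choose $A_j$ in this constant set.

Lemma~\ref{lem-local} shows that $A_j\in\cB(L_t)$ on the closed interval $[t_j,t_{j+1}]$, which gives (R2). At $t=0$ it gives (R1). At $t_j$ it shows that $\omega_t(A_j-A_{j-1})$ is non-negative just before $t_j$ and non-positive just after $t_j$. So either (R3) holds at $t_j$ or this function vanishes identically. In the latter case delete $t_j$ and $A_j$. What remains is a relay. \qed

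\section{Split tori in $\C^n$ -- proofs}\label{sec-split}

\subsection{Proof of Theorem~\ref{thm-criterion}}

Necessity is Theorem~\ref{thm-necessary}. Assume that a path $p$ of finite type has a relay. We prove the following statement by induction on $j$.
\begin{quote}
There is an admissible set $\cA_j$, each member of which has the same $\omega_t$-area as $A_j$ for all $t$, such that $p$ reaches $\cT_{\cA_j}$ at some time in $(t_j,t_{j+1})$.
\end{quote}
Since $\eps=+\infty$, condition (R2) then lets us follow this sheet up to time $t_{j+1}$. The case $j=N$ proves the theorem.

The torus $L$ represents $\cT_{\{D_1,\dots,D_n\}}(0)$. For small $t>0$, the basic classes of least area are exactly those with the same area function as $A_0$. Let $\cA_0$ be the set of these classes. Proposition~\ref{prop-sheets}(B) gives the statement for $j=0$.

For the inductive step write $\cA_{j-1}=\{A,A+\delta_1,\dots,A+\delta_r\}$, where $r\geq0$ and $\omega_t(\delta_i)\equiv0$. By (R3), the class $A_j-A$ is not in the span of the $\delta_i$. So we can complete them to a basis $\delta_1,\dots,\delta_{n-2},\gamma$ of $\Gamma$ such that
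\[
A_j-A\equiv m\gamma\pmod{\delta_1,\dots,\delta_r},\qquad m\geq1 .
\]
The function $\omega_t(\gamma)$ changes sign from positive to negative at $t_j$. We take $\cA_j=\{A+m\gamma\}$.

If $m=1$, the sheet of the admissible set $\cA_{j-1}\cup\cA_j$ agrees with $\cT_{\cA_{j-1}}$ just before $t_j$ and with $\cT_{\cA_j}$ just after $t_j$. This settles that case. Assume from now on that $m\geq2$.

\medskip\noindent{\bf Choice of the basis.}
We claim that there are times $t_-<t_j<t_+$ close to $t_j$, and a choice of the $\delta_i$ with $i>r$, such that:
\begin{enumerate}
\item[(a)] $\omega_{t_-}(\delta_i)>0$ and $\omega_{t_+}(\delta_i-m\gamma)>0$ for $i>r$;
\item[(b)] $A$, $A+m\gamma$ and all the $A+\delta_i$ have positive area on $[t_-,t_+]$.
\end{enumerate}
Suppose first that some $\delta_i$ has non-zero area at $t_j$. Make this area positive by a change of sign, and add large multiples of this class to the other $\delta_i$ with $i>r$. Then (a) and (b) hold for all $t_\pm$ close to $t_j$.

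Suppose now that $\omega_{t_j}$ vanishes on $\Gamma$. Choose $t_\pm$, as close to $t_j$ as we wish, such that $|\omega_t(\gamma)|\leq\omega_{t_-}(\gamma)$ on $[t_-,t_+]$. For $\delta=\delta_i$ with $i>r$ put
\[
u_\pm=\omega_{t_\pm}(\delta)/\omega_{t_\pm}(\gamma).
\]
Changing the sign of $\delta$, we may assume that $u_+\leq u_-$. Let $l$ be the integer with $0<u_-+l\leq1$. Then $u_++l\leq1<m$, so $\delta+l\gamma$ satisfies (a). On $[t_-,t_+]$ we have
\[
|\omega_t(\delta+l\gamma)|\leq|\omega_t(\delta)|+|\omega_{t_-}(\delta)|+\omega_{t_-}(\gamma).
\]
The right-hand side tends to zero as $t_\pm\to t_j$. So replacing $\delta$ by $\delta+l\gamma$ also gives (b). This proves the claim.

\medskip\noindent{\bf Crossing the time $t_j$.}
Take $\xi=(1,1,-m,0,\dots,0)$ in Section~\ref{subsec-reduction}. Mark the tori $\Theta_\xi(b,v)$ by
\[
B=A+\delta_1,\quad V_2=\gamma,\quad V_3=A+mB,\quad V_{i+2}=A+\delta_i\ \ (2\leq i\leq n-2).
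\]
Here $I_v=(\max\{0,-v_2\},\,v_3/m)$, provided that $v_4,\dots,v_n>0$. At the position $q$ we therefore have
\[
|I_v|-b=\frac1m\min\{\omega_q(A),\,\omega_q(A+m\gamma)\}.
\]
So the tori are defined on the convex open set where $A$, $A+m\gamma$ and all the $A+\delta_i$ have positive area. By (b), this set contains $p([t_-,t_+])$.

At time $t_-$ we have $v_2>0$, and Lemma~\ref{lem-reduction} applies with $i=1$. The torus is equivalent to a split torus with the basic classes
\[
B,\quad B+\gamma,\quad A,\quad A+\delta_2,\ \dots,\ A+\delta_{n-2}.
\]
In particular, our markings preserve the Maslov class, so the tori form a sheet. By (a), the classes of least area in this list are the members of $\cA_{j-1}$. By parts (B) and (C) of Proposition~\ref{prop-sheets}, the sheet agrees with $\cT_{\cA_{j-1}}$ at $p(t_-)$.

At time $t_+$ we have $v_2<0$, and Lemma~\ref{lem-reduction} applies with $i=2$. The basic classes are now
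\[
B-\gamma,\quad B,\quad A+m\gamma,\quad A+\delta_2,\ \dots,\ A+\delta_{n-2}.
\]
By (a) and the inequality $\omega_{t_+}(\gamma)<0$, the only class of least area is $A+m\gamma$. So the sheet agrees with $\cT_{\cA_j}$ at $p(t_+)$. This completes the induction. \qed

\subsection{Proof of Corollary~\ref{cor-dimensions}}

Part (C) is contained in Theorem~\ref{thm-dense}.

For (A), take a segment from $\bx$, parallel to the diagonal, to a point with negative coordinates. Along any $C^0$-close path, the area of a non-zero class in $\Gamma$ never vanishes. Such a path is of finite type, and by \eqref{eq-once} it has no relay.

For the negative statement in (B), take a segment from $\bx$ to a point with negative coordinates such that $y(0)$ and $y(1)$ are linearly independent. Along any $C^1$-close path, the plane vector $y(t)$ turns strictly monotonically through an angle smaller than $\pi$. So the area of each non-zero class in $\Gamma$ vanishes at most once. Again the path is of finite type, and by \eqref{eq-once} it has no relay.

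It remains to prove $C^0$-density for $n=3$. After a small perturbation of a given path, $\bx+p(t)$ avoids the diagonal and has a unique smallest coordinate at some time before it leaves the positive orthant. At that time $p$ reaches a sheet $\cT_{D_i}$. Choose overlapping intervals and classes $B_j$ as in Step~3 of the proof of Theorem~\ref{thm-h}. They remain suitable for all $C^0$-close paths.

Within each overlap, make a $C^0$-small change of the path so that the plane curve $y(t)$ has a quadratic tangency with a line of irrational slope through the origin. The time of tangency is a turning time. Lemmas~\ref{lem-transfer} and~\ref{lem-sheet} now show that the new path is a flux path. \qed

\end{document}
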